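# Densities beyond rational languages: a forbidden pattern, and a Skolem–Mahler–Lech theorem for mixing measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthé, Goulet-Ouellet and Perrin proved that every rational language has a density under every shift-invariant measure. We replace rationality by the absence of a single infinite pattern: if $L$ has no density under some invariant measure, then there are words $u_i,v_j$ $(i,j\in\mathbb Z)$ such that $u_iv_j\in L$ exactly when $i>j$. No forbidden pattern gives a stronger theorem. It follows that densities exist for supports of weighted and polynomial automata over commutative rings, and for coverability languages of Petri nets and other well-structured systems. For mixing measures we also remove the averaging. If $L$ is rational, or is defined by polynomial equations on a matrix representation in characteristic zero, then the probability that a word of length $n$ lies in $L$ converges along residue classes.

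## 1. Introduction

Let $A$ be a finite alphabet, $X=A^{\mathbb Z}$, and $T$ the shift. Write $x[s,t)=x_s\cdots x_{t-1}$. For a probability measure $\mu$ on $X$ and a language $L\subseteq A^*$, put $\mu(L\cap A^n)=\mu\{x:x[0,n)\in L\}$. The *density* of $L$ is
$$\delta_\mu(L)=\lim_{N\to\infty}\frac1N\sum_{n<N}\mu(L\cap A^n),$$
when this limit exists.

### Previous results

Rational languages have densities under Bernoulli measures (Berstel [Be]). Group languages were treated for ergodic measures in [BGNPP]. The main theorem of Berthé, Goulet-Ouellet and Perrin [BGP] is that every rational language has a density under every invariant measure. That paper also treats one-sided ideals and, for ergodic measures, intersections of a left and a right ideal.

Later work also concerns finite automata. Block Gorman and Perrin [BP] extend the theorem to sequences of invariant measures converging in total variation. The paper [BGKPV] obtains frequencies for outputs of finite transducers under Boshernitzan's condition.

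Two older results are relevant. The theorem of Kieffer and Rahe on finite-state channels [KR] gives almost sure convergence of frequencies for rational languages. The random ergodic theorem of Beck and Schwartz [BS] applies to languages whose indicator is a coefficient of a contractive representation on a reflexive space. Such languages are *stable*: the relation $uv\in L$ contains no infinite half-graph of either orientation. This already excludes the prefixes of Dyck words.

Without averaging, $\mu(L\cap A^n)$ is known to converge when $L$ is aperiodic and $\mu$ is mixing. It is known to converge along residue classes when $L$ is rational and $\mu$ is sofic. Both statements are in [BGP].

### New results

A *ladder* for $L$ is a family of words $u_i,v_j$, indexed by **all** integers, such that
$$u_iv_j\in L\iff i>j\qquad(i,j\in\mathbb Z).$$
A point $x\in X$ *carries* the ladder if $u_i=x[s_i,0)$ and $v_j=x[0,t_j)$ for some integers $s_i<0<t_j$. Call $L$ *$\mu$-ladder-free* if there is a Borel set of $\mu$-measure one in which no point carries a ladder for $L$. A language with no ladder is $\mu$-ladder-free for every $\mu$.

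For a finite interval $I\subset\mathbb N$, put
$$F_I(x)=\frac1{|I|}\sum_{n\in I}1_L(x[0,n)).$$

**Theorem A.** *Let $\mu$ be an invariant probability measure, and let $L$ be a finite Boolean combination of $\mu$-ladder-free languages. Then $F_I$ converges in $L^1(\mu)$ as $|I|\to\infty$, uniformly in the position of $I$. In particular, $\delta_\mu(L)$ exists.*

The density then also exists for every probability measure absolutely continuous with respect to $\mu$. So does the sequential density of [BP], for every sequence converging to $\mu$ in total variation.

**Corollary 1.** *Every finite Boolean combination of the following languages has a density under every invariant measure:*

1. *rational languages;*
2. *zero sets of polynomial automata, and in particular of weighted automata, over any commutative ring;*
3. *coverability languages of nondeterministic well-structured transition systems, such as Petri nets and lossy channel systems;*
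4. *the languages $\varphi^{-1}(g)$, where $\varphi$ is a morphism into an arbitrary group;*
5. *arbitrary left ideals and right ideals of $A^*$.*

The pattern in Theorem A cannot be improved. Say that a $0$–$1$ matrix $H$, finite or infinite, *occurs* in $L$ if there are words $u_i,v_j$ with $u_iv_j\in L\iff H_{ij}=1$. Let $\mathrm{Maj}=\{w\in\{a,b\}^*:|w|_a>|w|_b\}$.

**Theorem B.** *There is a mixing measure under which $\mathrm{Maj}$ has lower density $0$ and upper density $1$. Moreover, the following are equivalent for a $0$–$1$ matrix $H$:*

1. *every language in which $H$ does not occur has a density under every invariant measure;*
2. *there are integer-valued functions $f,g$ such that $H_{ij}=1\iff f(i)>g(j)$.*

The last theorem strengthens the mode of convergence. A subset of $M_d(K)$ is *constructible* if it is a finite Boolean combination of zero sets of polynomials in the matrix entries.

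**Theorem C.** *Let $\mu$ be mixing, let $K$ be a field of characteristic zero, and let $\varphi:A^*\to M_d(K)$ be a monoid morphism. There is an integer $p\ge1$ such that, for every constructible $Z\subseteq M_d(K)$ and $L=\varphi^{-1}(Z)$, the limits*
$$\lim_{n\to\infty}\mu(L\cap A^{pn+j})\qquad(0\le j<p)$$
*exist. In particular, convergence along residue classes holds for every rational language and for the support of every $K$-rational series.*

No rate of mixing is assumed, and the matrices may be singular.

On a one-letter alphabet, Theorem C is the Skolem–Mahler–Lech theorem, which we use in its proof. On the same alphabet, Theorem A implies Erdős's $B+C$ conjecture, first proved in [MRR] (see also [Ho, KMRR]). This is explained at the end of Section 3.

### Sources of the methods

Theorem A uses a version of Austin's sated extensions [Au]. Theorem B uses the category method of del Junco and Rosenblatt [dJR]. Theorem C uses a variant of Zimmer's algebraic hull [Zi] and a minimal-dimension argument in the style of Furstenberg [Fu].

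The finite-group case of Theorem C is closely related to Rudolph's theorem that mixing lifts to weakly mixing isometric extensions [Ru]. See [AW] for related work on cocycles over mixing maps, and [Ao] for escape from subvarieties for independent matrix products.

## 2. Proof of Corollary 1

By Theorem A, it suffices to exclude a ladder $(u_i),(v_j)$ in cases 1–4, and a ladder carried by a point in case 5.

**1.** The left quotients $u_i^{-1}L$ would be pairwise distinct.

**2.** Here each letter acts on $R^d$ by a polynomial map, and $L=\{w:P(q_0\cdot w)=0\}$ for a polynomial $P$ and a point $q_0$. We may replace $R$ by a finitely generated subring, so that $R[X_1,\dots,X_d]$ is Noetherian. Let $P_j$ be the polynomial $q\mapsto P(q\cdot v_j)$. The point $q_0\cdot u_{k+1}$ is a zero of $P_0,\dots,P_k$ but not of $P_{k+1}$. So the ideals $(P_0,\dots,P_k)$ increase strictly, a contradiction.

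**3.** In such a system the configurations are well-quasi-ordered, larger configurations simulate smaller ones, and the accepting set is upward closed. Hence the set $\mathrm{Pre}(v)$ of configurations from which $v$ is accepted is upward closed. Put $U_k=\bigcup_{-k\le j\le0}\mathrm{Pre}(v_j)$. The set of configurations reached by reading $u_{-k}$ meets $U_{k+1}$ but not $U_k$. This gives an infinite strictly increasing chain of upward closed sets, which is impossible in a well-quasi-order.

**4.** From $u_1v_0,u_2v_0\in L$ we get $\varphi(u_1)=\varphi(u_2)$. Then $u_2v_1\in L$ gives $u_1v_1\in L$, a contradiction.

**5.** Suppose $x$ carries a ladder. If $L$ is a right ideal, then $x[s_j,t_{j-1})\in L$ and $x[s_j,t_j)\notin L$ force $t_j<t_{j-1}$ for all $j$. This is impossible for positive integers. If $L$ is a left ideal, we similarly get $s_{i+1}<s_i<0$ for all $i\in\mathbb Z$, which is also impossible. ∎

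## 3. Proof of Theorem A

A *system* is an invertible measure-preserving map of a standard Borel probability space. We write $T$ for all such maps, and regard functions on a system as functions on its extensions.

In §§3.1–3.2, $\mu$ is ergodic and $\mathfrak m$ is a fixed *Banach limit*: a positive, normalized, shift-invariant linear functional on bounded sequences. Its value on $(c_n)_{n\ge0}$ is written $\mathfrak m_nc_n$.

We will show that, in a suitable extension, whether $x[0,n)\in L$ is asymptotically determined by the two endpoints $y$ and $T^ny$.

### 3.1. Kernels

A *test* consists of a sign $\sigma=\pm1$ and a sequence of Borel functions $e_n:X\to[0,1]$. Let $(Y,\nu)$ be an ergodic extension of $(X,\mu)$. For a finite union $R$ of Borel rectangles in $Y^2$, put
$$\Lambda(R)=\mathfrak m_n\int1_R(y,T^{\sigma n}y)\,e_n(y)\,d\nu(y).$$
If $e_n\equiv1$, the mean ergodic theorem gives $\Lambda(R)=\nu^2(R)$, where $\nu^2=\nu\times\nu$. So in general $\Lambda$ is finitely additive and $0\le\Lambda\le\nu^2$. It therefore extends to a measure with a density $k_Y:Y^2\to[0,1]$, which we call the *kernel* of the test. The kernel is characterized by
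$$\mathfrak m_n\int a(y)\,b(T^{\sigma n}y)\,e_n(y)\,d\nu(y)=\iint a(y)\,b(y')\,k_Y(y,y')\,d\nu(y)\,d\nu(y')\tag{1}$$
for all bounded Borel functions $a,b$.

If $\pi:Y'\to Y$ is a further ergodic extension, (1) shows that $k_Y\circ(\pi\times\pi)$ is the conditional expectation of $k_{Y'}$ on $Y^2$. Hence $\|k_Y\|_2\le\|k_{Y'}\|_2$, with equality only if $k_{Y'}=k_Y\circ(\pi\times\pi)$. Call $Y$ *sated* for the test if equality holds for every ergodic extension $Y'$ of $Y$.

**Lemma 2.** *For any countable family of tests, some ergodic extension of $X$ is sated for all of them.*

*Proof.* List the tests so that each appears infinitely often, and write $k^l$ for the kernel of the $l$-th. Put $Y_0=X$. Choose an ergodic extension $Y_l$ of $Y_{l-1}$ for which $\|k^l_{Y_l}\|_2$ is within $1/l$ of its supremum over all ergodic extensions of $Y_{l-1}$.

The inverse limit $Y$ is ergodic. An ergodic extension $Y'$ of $Y$ also extends $Y_{l-1}$, so
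$$\|k^l_{Y'}\|_2\le\|k^l_{Y_l}\|_2+1/l\le\|k^l_Y\|_2+1/l.$$
Let $l\to\infty$ through the indices of a given test. ∎

### 3.2. A zero–one law

Fix a language $L$. For a point $y$ lying above $x\in X$, put $f(y;s,t)=1_L(x[s,t))$ if $s\le t$, and $f(y;s,t)=0$ otherwise. Let $\Sigma=\{0,1\}^{\mathbb Z}$, with shift $S$. Define two elements of $\Sigma$ by
$$\mathrm{col}_t(y)=(f(y;s,t))_{s\in\mathbb Z},\qquad\mathrm{row}_s(y)=(f(y;s,t))_{t\in\mathbb Z}.$$
The *tests of $L$* are the following, for all clopen $P\subseteq\Sigma$:

- $e_n=1_P\circ\mathrm{col}_n$, with sign $+1$;
- $e_n=1_P\circ\mathrm{row}_{-n}$, with sign $-1$.

There are countably many. One of them is $e_n=f(\cdot\,;0,n)$ with sign $+1$. Denote its kernel by $w$.

**Proposition 3.** *If $L$ is $\mu$-ladder-free and $(Y,\nu)$ is sated for the tests of $L$, then $w\in\{0,1\}$ almost everywhere.*

*Proof.* **Step 1: limit columns and rows.** The kernels of each of the two kinds of test are finitely additive in $P$, and equal $1$ for $P=\Sigma$. There are countably many clopen sets, and $\Sigma$ is compact. So there are Borel families of probability measures $\lambda_{y,q}$ and $\eta_{y,p}$ on $\Sigma$ such that the column test has kernel $(y,q)\mapsto\lambda_{y,q}(P)$ and the row test has kernel $(y,p)\mapsto\eta_{y,p}(P)$. Here $q$ represents a point in the far future, and $p$ a point in the far past.

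We have $f(Ty;s,t)=f(y;s+1,t+1)$, and hence
$$S\,\mathrm{col}_n(y)=\mathrm{col}_{n-1}(Ty),\qquad S\,\mathrm{row}_{-n}(y)=\mathrm{row}_{-n-1}(Ty).$$
Apply (1) with $a\circ T$ and $S^{-1}P$ in place of $a$ and $P$. The invariance of $\nu$ and $\mathfrak m$ gives, almost everywhere,
$$\lambda_{Ty,q}=S_*\lambda_{y,q},\qquad\eta_{Ty,p}=S_*\eta_{y,p}.\tag{2}$$
Also $f(T^ny;-n,0)=f(y;0,n)$. The change of variable $y\mapsto T^ny$ in (1) therefore gives, almost everywhere,
$$\lambda_{p,q}\{\xi:\xi_0=1\}=w(p,q)=\eta_{q,p}\{\xi:\xi_0=1\}.\tag{3}$$

**Step 2: good pairs.** For $z=(z^1,z^0)\in\Sigma^2$, put
$$E(z)=\{k\in\mathbb Z:z^1_k=1,\ z^0_k=0\},$$
and let $D=\{z:0\in E(z)\}$. Call $z$

- *left-good for $(y,p)$* if $\operatorname{supp}\eta_{y,p}$ lies in the closure of $\{\mathrm{row}_s(y):s\in E(z),\ s<0\}$;
- *right-good for $(y,q)$* if $\operatorname{supp}\lambda_{y,q}$ lies in the closure of $\{\mathrm{col}_t(y):t\in E(z),\ t>0\}$.

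These conditions are Borel. For example, the first says that every clopen $P$ with $\eta_{y,p}(P)>0$ contains one of the listed rows.

Let $\kappa$ be a $(T\times S\times S)$-invariant probability measure on $Y\times\Sigma^2$ with first marginal $\nu$. We claim that for all Borel $B,C\subseteq Y$,
$$(\kappa\times\nu)\{(y,z,p):y\in B,\ p\in C,\ z\text{ is left-good for }(y,p)\}\ \ge\ \nu(B)\,\kappa(C\times D).\tag{4}$$

Since $\nu$ is ergodic, almost every ergodic component of $\kappa$ has first marginal $\nu$. Both sides of (4) integrate over these components. So we may assume that $\kappa$ is ergodic.

Then $(Y\times\Sigma^2,\kappa)$ is an ergodic extension of $Y$. By satedness, the kernel of the row test for $P$ on this extension is still $\eta_{y,p}(P)$. Let $a_P(y,z)$ be the indicator of the event that no negative $s\in E(z)$ has $\mathrm{row}_s(y)\in P$. Apply (1) on the extension, with $a=a_P$ and $b(y,z)=1_D(z)$. The integrand on the left is
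$$a_P(y,z)\,1_{E(z)}(-n)\,1_P(\mathrm{row}_{-n}(y)),$$
which vanishes for every $n\ge1$. Thus
$$\iint a_P(y,z)\,1_D(z')\,\eta_{y,p}(P)\,d\kappa(y,z)\,d\kappa(p,z')=0$$
for every clopen $P$. So for $\kappa^2$-almost every $((y,z),(p,z'))$ with $z'\in D$, the pair $z$ is left-good for $(y,p)$. The left side of (4) is therefore at least
$$\kappa^2\{y\in B,\ p\in C,\ z'\in D\}=\nu(B)\,\kappa(C\times D).$$
This proves (4).

**Step 3: good pairs have positive probability.** By (2), for almost every $q$ the measure
$$\kappa_q=\int\delta_y\times\lambda_{y,q}^2\,d\nu(y)$$
is invariant. By (3),
$$\kappa_q(C\times D)=\int_Cw(p,q)\bigl(1-w(p,q)\bigr)\,d\nu(p).$$
Insert $\kappa_q$ in (4). Since $B$ and $C$ are arbitrary, we get, for $\nu^3$-almost every $(y,p,q)$,
$$\lambda_{y,q}^2\{z\text{ is left-good for }(y,p)\}\ \ge\ w(p,q)\bigl(1-w(p,q)\bigr).\tag{5}$$

The argument of Step 2, with column tests in place of row tests, proves (4) for right-good pairs. Apply that version to $\int\delta_y\times\eta_{y,p}^2\,d\nu(y)$, and use the second equality in (3). This gives, for almost every $(y,p,q)$,
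$$\eta_{y,p}^2\{\zeta\text{ is right-good for }(y,q)\}\ \ge\ w(p,q)\bigl(1-w(p,q)\bigr).\tag{6}$$

**Step 4: building a ladder.** Suppose that $0<w<1$ on a set of positive measure. Choose $(y,p,q)$ such that $0<w(p,q)<1$, both (5) and (6) hold, and the point $x$ below $y$ carries no ladder.

By (5) there is a left-good pair $z$ with $z^1,z^0\in\operatorname{supp}\lambda_{y,q}$. By (6) there is a right-good pair $\zeta$ with $\zeta^1,\zeta^0\in\operatorname{supp}\eta_{y,p}$. Put
$$\mathcal S=\{s\in E(z):s<0\},\qquad\mathcal T=\{t\in E(\zeta):t>0\}.$$
For $e\in\{0,1\}$, the sequence $\zeta^e$ is constantly $e$ on $\mathcal T$, and it is a limit of rows indexed by $\mathcal S$. Likewise $z^e$ is constantly $e$ on $\mathcal S$, and it is a limit of columns indexed by $\mathcal T$. Hence, for both values of $e$:

- for every finite $\mathcal T_0\subseteq\mathcal T$, some $s\in\mathcal S$ has $f(y;s,t)=e$ for all $t\in\mathcal T_0$;
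- for every finite $\mathcal S_0\subseteq\mathcal S$, some $t\in\mathcal T$ has $f(y;s,t)=e$ for all $s\in\mathcal S_0$.

We now choose a list
$$\dots,s_{-1},t_{-1},s_0,t_0,s_1,t_1,\dots$$
with $s_i\in\mathcal S$ and $t_j\in\mathcal T$, such that $f(y;s_i,t_j)=1$ exactly when $t_j$ precedes $s_i$. Start with $s_0$, and add terms alternately at the right and left ends. Each new term must give one fixed value against all previously chosen terms of the other kind. The two properties above supply such a term.

Since $t_j$ precedes $s_i$ exactly when $i>j$, the point $x$ carries a ladder. This is a contradiction. ∎

### 3.3. End of the proof

Let $L$ be a Boolean combination of $\mu$-ladder-free languages $L_1,\dots,L_r$. By the Cauchy criterion, it suffices to prove
$$\|F_{I_k}-F_{J_k}\|_{L^1(\mu)}\to0\tag{7}$$
for any two sequences of intervals whose lengths tend to infinity.

Each $L_i$ is ladder-free for almost every ergodic component of $\mu$, and the norm in (7) is the integral of the corresponding norms for the components. By dominated convergence, we may assume that $\mu$ is ergodic.

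If (7) fails, pass to a subsequence along which the norms are at least $\gamma>0$. Fix a nonprincipal ultrafilter $\mathcal U$ and use the Banach limit
$$\mathfrak m_nc_n=\lim_{k\to\mathcal U}\frac12\Bigl(\frac1{|I_k|}\sum_{n\in I_k}c_n+\frac1{|J_k|}\sum_{n\in J_k}c_n\Bigr).$$
By Lemma 2, take $(Y,\nu)$ sated for the tests of all the $L_i$. By Proposition 3, the kernel $w$ associated with $L_i$ is the indicator of a set $W_i\subseteq Y^2$. For a finite union of rectangles $R_i$, formula (1) gives
$$\mathfrak m_n\int\bigl|1_{L_i}(x[0,n))-1_{R_i}(y,T^ny)\bigr|\,d\nu(y)=\nu^2(W_i\triangle R_i).$$
Choose the $R_i$ so that these numbers have sum less than $\gamma/2$. Let $R$ be the Boolean combination of the $R_i$ that corresponds to $L$. Then
$$\mathfrak m_n\int\bigl|1_L(x[0,n))-1_R(y,T^ny)\bigr|\,d\nu(y)<\gamma/2.$$
With $G_I(y)=|I|^{-1}\sum_{n\in I}1_R(y,T^ny)$, it follows that
$$\lim_{k\to\mathcal U}\bigl(\|F_{I_k}-G_{I_k}\|_1+\|F_{J_k}-G_{J_k}\|_1\bigr)<\gamma.$$

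Write $R$ as a finite disjoint union of rectangles $B_l\times C_l$. By the mean ergodic theorem, $G_I\to\sum_l\nu(C_l)1_{B_l}$ in $L^1$ as $|I|\to\infty$. So $\|G_{I_k}-G_{J_k}\|_1\to0$, and the triangle inequality contradicts the choice of $\gamma$. This proves Theorem A. ∎

**Remark (sumsets).** Let $P\subseteq\mathbb N$ have positive upper Banach density. Choose $P'\subseteq P$ with positive upper Banach density and arbitrarily long gaps. The conclusion of Theorem A fails for $\{a^n:n\in P'\}$, so this language has a ladder. Then $B=\{|u_i|:i\ge1\}$ and $C=\{|v_j|:j\le0\}$ are infinite, and $B+C\subseteq P$. This recovers the theorem of [MRR].

## 4. Optimality of Theorem A

### Proof of Theorem B

Let $(\Omega,\mathbb P,T)$ be the two-sided fair coin shift. A measurable set $E\subseteq\Omega$ defines a process by $x_n=a$ if $T^n\omega\in E$, and $x_n=b$ otherwise. Its law $\mu_E$ is mixing, being a factor of a mixing system. Put
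$$D_N(E)=\frac1N\sum_{n<N}\mu_E(\mathrm{Maj}\cap A^n).$$
Comparing the first $N$ letters of two such processes gives
$$|D_N(E)-D_N(E')|\le\mathbb P\Bigl(\bigcup_{0\le i<N}T^{-i}(E\triangle E')\Bigr).\tag{8}$$

The sets of measure $1/2$, modulo null sets, form a complete metric space $\mathcal E$ with distance $\mathbb P(E\triangle E')$. By (8), the set
$$O_k=\{E\in\mathcal E:D_N(E)>1-1/k\text{ for some }N\ge k\}$$
is open. We show that it is dense.

Take $E\in\mathcal E$ and $0<\varepsilon<1/(5k)$. Enlarge $E$ to a set $E'$ of measure $1/2+\varepsilon$. By the ergodic theorem, $D_N(E')>1-\varepsilon$ for some $N\ge k$.

By Rokhlin's lemma, there are disjoint sets $B,TB,\dots,T^{N-1}B$ whose union has measure greater than $1-\varepsilon$. This union meets $E'$ in a set of measure $\beta\ge1/2$. Partition $B$ according to the number of $i\in[0,N)$ with $T^i\omega\in E'$. Form $B'\subseteq B$ by taking the proportion $\varepsilon/\beta$ of each part, and put $F=\bigcup_{0\le i<N}T^iB'$. Then
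$$\mathbb P(F\cap E')=\varepsilon,\qquad N\,\mathbb P(B')\le2\varepsilon.$$
So $E''=E'\setminus F$ lies in $\mathcal E$, within distance $2\varepsilon$ of $E$. By (8),
$$D_N(E'')\ge D_N(E')-\mathbb P\Bigl(\bigcup_{|i|<N}T^iB'\Bigr)>1-5\varepsilon.$$
Thus $E''\in O_k$, and $O_k$ is dense.

Complementation is an isometry of $\mathcal E$. By Baire's theorem there is $E$ such that both $E$ and $\Omega\setminus E$ lie in every $O_k$. Since $D_N(E)+D_N(\Omega\setminus E)\le1$, we get $\limsup D_N(E)=1$ and $\liminf D_N(E)=0$. This proves the first assertion.

If $H$ satisfies condition 2, it occurs in every language that has a ladder, by means of the words $u_{f(i)},v_{g(j)}$. Theorem A then gives condition 1. Conversely, condition 1 and the first assertion force $H$ to occur in $\mathrm{Maj}$. If $u_i,v_j$ are the words of such an occurrence, take $f(i)=|u_i|_a-|u_i|_b$ and $g(j)=|v_j|_b-|v_j|_a$. ∎

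### Almost sure convergence can fail in Theorem A

Let $\mu$ be the fair coin measure on $\{a,b\}^{\mathbb Z}$. List the nonempty words as $c_1,c_2,\dots$ in order of length, and put
$$L=\bigcup_k\{w\in c_kA^*:(2k)!\le|w|<(2k+1)!\}.$$
If $x$ carries a ladder, then $x[s_1,t)$ and $x[s_2,t)$ both lie in $L$ for infinitely many $t$. For large $t$, they do so with the same index $k$. Hence $x[s_1,\infty)=x[s_2,\infty)$ with $s_1\ne s_2$, so $x$ is eventually periodic. Such points form a null set, so $L$ is $\mu$-ladder-free.

Here $\mu(L\cap A^n)\to0$. But every $x[0,\infty)$ begins with infinitely many of the $c_k$, so $\limsup_NF_{[0,N)}(x)=1$ everywhere.

## 5. Proof of Theorem C

We use the following observation twice. If $K\subseteq K'$ are fields, a polynomial over $K'$ can be written as $\sum e_iP_i$, where the $e_i\in K'$ are linearly independent over $K$ and the $P_i$ have coefficients in $K$. Its zeros with coordinates in $K$ are the common zeros of the $P_i$.

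Consequently we may replace $K$ by the algebraic closure of the field generated by the entries of the matrices $\varphi(a)$. Thus $K$ is countable and algebraically closed, and does not depend on $Z$. From now on "closed" means Zariski closed. By inclusion–exclusion, it suffices to treat closed $Z$.

### 5.1. Reduction to invertible matrices

Let $r$ be the least rank of $\varphi(w)$ among words $w$ whose cylinder has positive measure, and let $w_0$ attain it. For almost every $x$, all factors of $x$ have positive measure and $w_0$ occurs infinitely often in both directions. Every factor of $x$ containing $w_0$ then has rank $r$. If $r=0$, then $\varphi(x[0,n))$ is eventually zero and the theorem is immediate. Assume $r\ge1$, and put $G=GL_r(K)$.

The row spaces of $\varphi(x[-n,0))$ decrease with $n$ and stabilize at an $r$-dimensional space $V(x)$. We have $V(x)\varphi(x_0)=V(Tx)$. Choose an $r\times d$ matrix $E(x)$, depending only on $V(x)$, whose rows form a basis of $V(x)$. Then
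$$E(x)\varphi(x_0)=\alpha(x)E(Tx)$$
defines a measurable map $\alpha:X\to G$. Write $\alpha_n(x)=\alpha(x)\alpha(Tx)\cdots\alpha(T^{n-1}x)$.

Let $k=k(x)$ be least such that $\varphi(x[0,k))$ has rank $r$. The row space of this matrix contains $V(T^kx)$, and so equals it. There is therefore a measurable $d\times r$ matrix $U(x)$ such that
$$\varphi(x[0,n))=U(x)\,\alpha_n(x)\,E(T^nx)\tag{9}$$
holds for $n=k(x)$. By induction it holds for all $n\ge k(x)$.

A map $\beta$ is *cohomologous* to $\alpha$ if $\beta(x)=b(x)^{-1}\alpha(x)b(Tx)$ for a measurable $b:X\to G$. Replacing $\alpha,U,E$ by $\beta,Ub,b^{-1}E$ preserves (9).

Call a closed subgroup $N\le G$ *admissible* if $\alpha$ is cohomologous to a map taking almost all its values in a single coset $Nc$, where $c$ normalizes $N$. The group $G$ is admissible. By Noetherianity there is a minimal admissible subgroup. Fix such an $N$ and a corresponding $c$, and assume from now on that $\alpha$ takes its values in $Nc$. Then $\alpha_n(x)\in Nc^n$.

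### 5.2. A rigidity lemma

**Lemma 4.** *Let $\Theta$ be a countable set with commuting left and right actions of $G$, both having closed stabilizers. Let $F:X^2\to\Theta$ be measurable, with*
$$F(Tx,Ty)=\alpha(x)^{-1}F(x,y)\,\alpha(y)$$
*$\mu^2$-almost everywhere. Then $F$ is almost everywhere constant, and its value is fixed by the left action of $N$.*

*Proof.* Put
$$R(x,x',y)=\{g\in N:F(x,y)=gF(x',y)\}.$$
This function takes countably many values. Since $\alpha(x)N\alpha(x')^{-1}=N$, it satisfies
$$R(Tx,Tx',Ty)=\alpha(x)^{-1}R(x,x',y)\,\alpha(x').$$
Hence the events
$$\{R(x,x',y)\ne\varnothing\}\subseteq X^3,\qquad\{R(x,x',y)=R(x,x',y')\}\subseteq X^4$$
are invariant. The first contains $\{F(x,y)=F(x',y)\}$. Both have positive measure, because two independent copies of a countably valued random variable agree with positive probability. Cartesian powers of a mixing system are ergodic, so both events have measure one.

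By Fubini's theorem, fix $(x',y')$ such that $R(x,x',y)=R(x,x',y')\ne\varnothing$ for almost all $(x,y)$. Let $b(x)$ be the first element of $R(x,x',y')$ in an enumeration of $N$, and put $F_1(y)=F(x',y)$. Then $F(x,y)=b(x)F_1(y)$ almost everywhere. With $\beta(x)=b(x)^{-1}\alpha(x)b(Tx)\in Nc$, the hypothesis becomes
$$\beta(x)F_1(Ty)=F_1(y)\,\alpha(y).\tag{10}$$

Let $N'$ be the set of $g\in N$ with $gF_1(y)=F_1(y)$ for almost all $y$. It is the intersection of $N$ with a family of stabilizers, so it is a closed subgroup. Fix a point $x''$ for which (10) holds for almost all $y$, and put $c'=\beta(x'')$. By (10), $c'^{-1}\beta(x)\in N'$ for almost all $x$.

Again by (10), an element $g\in N$ fixes $F_1(Ty)$ if and only if $c'gc'^{-1}$ fixes $F_1(y)\alpha(y)$. This holds if and only if $c'gc'^{-1}$ fixes $F_1(y)$. Since $c'$ normalizes $N$, it therefore normalizes $N'$.

Thus $N'$ is admissible, and minimality gives $N'=N$. So $F(x,y)=F_1(y)$ almost everywhere, and this value is fixed by $N$.

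Finally, apply the same argument to $(x,y)\mapsto F(y,x)$, with the actions $g*\theta*g'=g'^{-1}\theta g^{-1}$. It shows that $F(x,y)$ depends only on $x$. Hence $F$ is constant. ∎

### 5.3. Equidistribution in the Zariski topology

Let $N_1,\dots,N_\ell$ be the irreducible components of $N$, that is, the cosets of its identity component. For closed $Z\subseteq G$, put
$$\theta_n(Z)=\frac1\ell\,\#\{i:N_ic^n\subseteq Z\}.$$

**Proposition 5.** *For Borel $B,C\subseteq X$ and closed $Z\subseteq G$,*
$$\mu\{x\in B:T^nx\in C,\ \alpha_n(x)\in Z\}-\mu(B)\mu(C)\,\theta_n(Z)\longrightarrow0.$$

*Proof.* It suffices to prove convergence to $0$ along every nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$.

**The ultrapower.** Let $K^*$ be the ultrapower of $K$ along $\mathcal U$. It is algebraically closed, and $G^*=GL_r(K^*)$ is the ultrapower of $G$. The observation at the start of this section gives two facts:

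- a closed subset of $G^*$ meets $G$ in a closed subset of $G$;
- a closed set $Z\subseteq G$ is dense in its ultrapower $Z^*$.

Let $c_*\in G^*$ be the class of the sequence $(c^n)$, and put $M=N^*c_*$. By these facts, the irreducible components of $M$ are the disjoint sets $M_i=N_i^*c_*$.

Every closed $W\subseteq G^*$ is defined by finitely many polynomials, so it is the ultraproduct of closed sets $W_n\subseteq G$. For a finite union of rectangles $R\subseteq X^2$, put
$$\Lambda(R,W)=\lim_{n\to\mathcal U}\mu\{x:(x,T^nx)\in R,\ \alpha_n(x)\in W_n\}.$$
This does not depend on the choice of $(W_n)$. For fixed $R$, the formula defines a finitely additive measure on all ultraproducts of subsets of $G$. Because $\mu$ is mixing, $\Lambda(R,G^*)=\mu^2(R)$. Call $\Lambda(X^2,W)$ the *mass* of $W$. The set $M$ has mass $1$.

**Sets of least dimension.** Let $k$ be the least dimension of a closed subset of $G^*$ of positive mass. Let $\Omega_0$ be the family of irreducible closed sets of dimension $k$ and positive mass. It is nonempty. Every $W\in\Omega_0$ is contained in $M$, since otherwise $W\cap M$ would have the same mass and smaller dimension.

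Two distinct irreducible closed sets of dimension $k$ meet in a set of smaller dimension, which has mass zero. So, summing over all such sets,
$$\sum_W\Lambda(R,W)\le\mu^2(R).$$
In particular, $\Omega_0$ is countable. So is $\Omega=\{gWg':g,g'\in G,\ W\in\Omega_0\}$. As in §3.1, each $\Lambda(\cdot,W)$ with $W\in\Omega$ has a density $h(x,y,W)$ with respect to $\mu^2$, and $\sum_{W\in\Omega}h(x,y,W)\le1$ almost everywhere.

Suppose that $\alpha=g$ on a Borel set $B'$ and $\alpha=g'$ on a Borel set $C'$. The identity $\alpha_n(Tx)=\alpha(x)^{-1}\alpha_n(x)\alpha(T^nx)$ gives
$$\Lambda(B'\times C',W)=\Lambda(TB'\times TC',\,g^{-1}Wg').$$
Therefore, almost everywhere,
$$h\bigl(Tx,Ty,\alpha(x)^{-1}W\alpha(y)\bigr)=h(x,y,W).\tag{11}$$

**Applying rigidity.** Let $\Theta$ be the set of finite subsets of $\Omega$. The members of such a subset are exactly the irreducible components of their union $V$. So its stabilizer in $G$, on either side, is the intersection of $G$ with the stabilizer of $V$ in $G^*$. The latter is closed, being the stabilizer of a closed set under translation. Hence $\Theta$ satisfies the hypothesis of Lemma 4.

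For $t>0$, put $F_t(x,y)=\{W\in\Omega:h(x,y,W)>t\}\in\Theta$. By (11) and Lemma 4, $F_t$ is almost everywhere equal to a fixed $N$-invariant finite family.

Suppose that this family is nonempty, as it is for small $t$. Its members have positive mass, so their union $V$ is contained in $M$. The left stabilizer of $V$ in $G^*$ is closed and contains $N$, so it contains $N^*$. Since $M$ is a single coset of $N^*$, we get $V=M$. Thus the family is $\{M_1,\dots,M_\ell\}$, and each $M_i$ has dimension $k$.

So for every rational $t>0$, either $F_t=\varnothing$ almost everywhere or $F_t=\{M_1,\dots,M_\ell\}$ almost everywhere. It follows that $h(x,y,M_i)$ is almost everywhere equal to a constant independent of $i$. This constant is $1/\ell$, since $M$ has mass $1$.

Proper closed subsets of $M_i$ have dimension less than $k$, and so have mass zero. Therefore
$$\Lambda(B\times C,Z^*)=\frac{\mu(B)\mu(C)}{\ell}\,\#\{i:M_i\subseteq Z^*\}=\mu(B)\mu(C)\lim_{n\to\mathcal U}\theta_n(Z).$$
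The last equality is Łoś's theorem. ∎

### 5.4. End of the proof

Let $Z\subseteq M_d(K)$ be closed and $L=\varphi^{-1}(Z)$. The functions $U,E$ in (9) take countably many values $U_0,E_0$, and $\mu\{x:k(x)>n\}\to0$. Restrict to finite sets of values carrying all but $\varepsilon$ of the laws of $U$ and $E$, apply Proposition 5, and let $\varepsilon\to0$. This gives
$$\mu(L\cap A^n)=\sum_{U_0,E_0}\mu(U=U_0)\,\mu(E=E_0)\;\theta_n\bigl(\{g\in G:U_0gE_0\in Z\}\bigr)+o(1).\tag{12}$$

We use the Skolem–Mahler–Lech theorem [Le] in the following form.

> Let $\gamma_1,\dots,\gamma_s$ be nonzero elements of a field of characteristic zero, with no ratio $\gamma_i/\gamma_{i'}$ $(i\ne i')$ a root of unity. If $Q_1,\dots,Q_s$ are polynomials, not all zero, then $\sum_iQ_i(n)\gamma_i^n=0$ for only finitely many $n\in\mathbb N$.

Let $\Gamma\le K^\times$ be the group generated by the eigenvalues of $c$, and let $p$ be the order of its torsion subgroup. This integer does not depend on $Z$. The group $\Gamma^p$ of $p$-th powers is torsion-free.

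Fix $j$ and a polynomial $P$ on $M_r(K)$. The Jordan form of $c$ gives
$$P(c^{pn+j})=\sum_iQ_i(n)\gamma_i^n$$
with distinct $\gamma_i\in\Gamma^p$. This sequence is either identically zero or has finitely many zeros. So for every closed $Z'\subseteq G$, the truth value of $c^{pn+j}\in Z'$ is eventually constant in $n$.

For closed $Z''\subseteq G$, the condition $N_ic^n\subseteq Z''$ says that $c^n$ lies in the closed set $\bigcap_{g\in N_i}g^{-1}Z''$. Hence $\theta_{pn+j}(Z'')$ is eventually constant. Dominated convergence in (12) shows that $\mu(L\cap A^{pn+j})$ converges.

Finally, the support of a rational series has the form $\{w:\lambda\varphi(w)\rho\ne0\}$ for a row vector $\lambda$ and a column vector $\rho$. Every rational language is such a support, by means of the transition matrices of a deterministic automaton. This proves Theorem C. ∎

### 5.5. The hypotheses are needed

**Mixing.** Suppose that every power $T^p$, $p\ge1$, is ergodic for $\mu$, and that the conclusion holds for all the rational languages $uA^*v$. For large $n$,
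$$\mu(uA^*v\cap A^n)=\mu\bigl([u]\cap T^{-(n-|v|)}[v]\bigr),$$
where $[u]$ is the cylinder of $u$. Ergodicity of $T^p$ forces the limit along each residue class to be $\mu[u]\,\mu[v]$, so $\mu$ is mixing. Thus the conclusion fails, already for rational languages, under every weakly mixing measure that is not mixing.

**Equations.** Inequalities cannot be allowed. With $\varphi(a)=2$ and $\varphi(b)=1/2$, we have $\mathrm{Maj}=\{w:\varphi(w)>1\}$, and Theorem B applies.

**Characteristic zero.** Over $\mathbb F_2(t)$, the linear recurrence sequence $(1+t)^n-t^n-1$ vanishes exactly when $n$ is a power of $2$. This is Lech's example, and it contradicts the conclusion on a one-letter alphabet.
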